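\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rd}{\mathcal{R}(\mathrm{d})}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Hodge decomposition and the Shapley value: a short proof]{A short proof that the Hodge decomposition of a game gives the Shapley value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Stern and Tettenhorst split a cooperative game into components by
  projecting each player's marginal values onto the gradients on the
  hypercube graph, and they proved that the components take the Shapley
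  value at the grand coalition. We give a short, self-contained proof
  of their theorem. The residual of the projection is orthogonal to
  every gradient, the Shapley coefficients form a gradient, and this
  one orthogonality relation is the desired identity. The same argument
  evaluates the components at every coalition. Finally, it shows that
  every random-order value, including every weighted Shapley value,
  comes from a Hodge decomposition with suitable edge weights.
\end{abstract}

\maketitle

\section{Introduction}

The value of \citet{Shapley1953} divides the proceeds of cooperation by
letting the players arrive in random order and paying each one his or
her expected marginal contribution. \citet{StTe2019} found that the same
division comes out of a least-squares problem. Given a game $v$, they
define the \emph{component game} $v_i$ to be the game whose gradient on
the hypercube graph best fits the marginal contributions of player $i$.
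Their main theorem \citep[Theorem 3.4]{StTe2019} says that these
components have efficiency, null-player, symmetry, and linearity
properties, and that $v_i(N)$ is the Shapley value $\phi_i(v)$.

The four properties are formal, and the substance of the theorem is the
identity $v_i(N)=\phi_i(v)$. Three proofs of it appear in
\citep{StTe2019}. The first invokes Shapley's uniqueness theorem. The
second poses an auxiliary projection problem for each edge, and then
evaluates the solutions at $N$ by symmetry and counting. The third
inverts the graph Laplacian using the Green's function of
\citet{ChYa2000}. \citet{Lim2021a,Lim2022} has since characterized the
component games by five axioms and represented them by a random walk.
Those results contain the identity, but they take more work. Extensions
to other graphs are studied by \citet{Lim2021b} and \citet{MaVa2023}.

In this paper, we obtain the identity from a single orthogonality
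relation. Let $\theta(e)$ be the probability that a random order of
arrival uses the edge $e$. Then $\phi_i(v)-v_i(N)$ is the inner product
of $\theta$ with the least-squares residual, and it vanishes because
$\theta$ is a gradient. This requires no uniqueness theorem, auxiliary
problem, or Laplacian, and it does not use any of the four properties.
The complete proof is in Section~\ref{sec:main}, and it relies only on
the definitions in Section~\ref{sec:prelim}.

The rest of the paper applies the same argument twice more. We recover
the explicit formula for the component games
\citep[Theorem 3.11]{StTe2019}, and we determine which edge weights
produce a given random-order value. The latter answers the question,
raised in \citep[Remark 4.6]{StTe2019}, of whether weighted Shapley
values can be obtained from edge weights.

The properties of $\theta$ that we use are known. \citet{Weber1988}
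related random orders to a conservation law for the coefficients of a
value, and \citet{LaGr2009} interpreted the Shapley coefficients as an
electrical current obeying both of Kirchhoff's laws. Pairing with a
current to compute a potential difference is a standard device in
network theory (\citet[Chapter 2]{LyPe2016}). Our contribution is to
notice that these facts prove the theorem of \citet{StTe2019} at once.
The closest earlier proof is the second one above, which we discuss in
Remark~\ref{rmk:compare}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Cooperative games and random orders}

Let $N$ be a set of $n\geq 1$ players. A \emph{game} is a function
$v\colon 2^N\to\mathbb{R}$ with $v(\emptyset)=0$. If $\pi$ is one of the
$n!$ orders in which the players can arrive, let $S_{\pi,i}$ be the set
of players who precede $i$. The \emph{Shapley value} of player $i$ is
\begin{equation}
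  \label{eqn:shapley}
  \phi_i(v) \coloneqq \frac{1}{n!}\sum_\pi
  \Bigl( v\bigl(S_{\pi,i}\cup\{i\}\bigr)-v(S_{\pi,i}) \Bigr).
\end{equation}
\citet{Shapley1953} also characterized this value by four axioms, but we
will not need that result. For a permutation $\sigma$ of $N$, we write
$\sigma^\ast v$ for the game $S\mapsto v\bigl(\sigma(S)\bigr)$.

\subsection{Hodge decomposition on the hypercube graph}

The \emph{hypercube graph} has vertex set $V=2^N$, and its edge set $E$
consists of the pairs $\bigl(S,S\cup\{j\}\bigr)$ with $j\notin S$. Each
order of arrival traces a path of $n$ edges from $\emptyset$ to $N$. Let
$\ell^2(E)$ be the space of real functions on $E$, with inner product
$\langle f,g\rangle\coloneqq\sum_{e\in E}f(e)g(e)$. The \emph{gradient}
of $u\colon V\to\mathbb{R}$ is
\begin{equation*}
  \dd u\bigl(S,S\cup\{j\}\bigr)\coloneqq u\bigl(S\cup\{j\}\bigr)-u(S).
\end{equation*}
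Let $\dd_i u$ agree with $\dd u$ on the edges where $j=i$ and vanish on
the others, so that $\dd=\sum_{i\in N}\dd_i$.

Write $\Rd$ for the space of gradients and $P$ for the orthogonal
projection onto it. The \emph{Hodge decomposition} of $f\in\ell^2(E)$
splits $f$ into the gradient $Pf$ and the residual $f-Pf$, which is
orthogonal to every gradient. Since the graph is connected, each element
of $\Rd$ is the gradient of exactly one game. Hence there is a unique
game $Qf$ with $\dd Qf=Pf$; equivalently, $Qf$ is the unique game $u$
minimizing $\lVert\dd u-f\rVert$. The map $Q$ is linear, and $Q\dd v=v$
for every game $v$.

\section{Decomposition of cooperative games}

\subsection{Component games and the Shapley value}
\label{sec:main}

We can now state and prove the main theorem.

\begin{theorem}[\citet{StTe2019}]
  \label{thm:main}
  Given a game $v$ and a player $i$, let $v_i$ be the game determined by
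  $\dd v_i=P\dd_i v$. Then:
  \begin{enumerate}[label=(\alph*)]
  \item $\sum_{i\in N}v_i=v$.
  \item $v_i=0$ whenever $v\bigl(S\cup\{i\}\bigr)=v(S)$ for all
    $S\subset N\setminus\{i\}$.
  \item $(\sigma^\ast v)_i=\sigma^\ast(v_{\sigma(i)})$ for every
    permutation $\sigma$ of $N$. In particular, $v_i=\sigma^\ast(v_j)$
    when $\sigma$ swaps $i$ and $j$ and $\sigma^\ast v=v$.
  \item The map $v\mapsto v_i$ is linear.
  \end{enumerate}
  Moreover, $v_i(N)=\phi_i(v)$ for every $i\in N$.
\end{theorem}

\begin{proof}
  We have $v_i=Q\dd_i v$. This gives (d), it gives (b) because there
  $\dd_i v=0$, and it gives (a) because $\sum_i Q\dd_i v=Q\dd v=v$. For
  (c), relabeling the edges by $\sigma$ shows that
  $\lVert\dd(\sigma^\ast u)-\dd_i(\sigma^\ast v)\rVert
  =\lVert\dd u-\dd_{\sigma(i)}v\rVert$ for every game $u$. The left side
  is least exactly when $\sigma^\ast u=(\sigma^\ast v)_i$, and the right
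  side exactly when $u=v_{\sigma(i)}$.

  Now let $\theta(e)$ be the fraction of orders whose path uses the edge
  $e$, so that $\langle\theta,f\rangle$ is the average, over all orders,
  of the sum of $f$ along the path. For $f=\dd v_i$, each such sum
  telescopes to $v_i(N)$. For $f=\dd_i v$, it is the summand in
  \eqref{eqn:shapley}. Since all orders count equally,
  $\theta\bigl(S,S\cup\{j\}\bigr)$ is a number $c_{\lvert S\rvert}$
  depending only on $\lvert S\rvert$. Thus $\theta$ is the gradient of
  $S\mapsto\sum_{k<\lvert S\rvert}c_k$, so it is orthogonal to the
  residual $\dd_i v-\dd v_i$. Therefore,
  \begin{equation*}
    v_i(N)=\langle\theta,\dd v_i\rangle
    =\langle\theta,\dd_i v\rangle=\phi_i(v). \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  \label{rmk:compare}
  The first paragraph of the proof condenses the verification of
  (a)--(d) in \citep{StTe2019}. The real simplification is the second
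  paragraph, which is independent of the first.

  For comparison, the argument of \citep[Remark 3.7]{StTe2019} projects
  the indicator function of each edge separately. It uses the fact that
  $P$ commutes with permutations to show that edges in the same layer of
  the hypercube give the same value at $N$. It then adds up a layer to
  obtain the gradient of a threshold game, counts the edges in that
  layer, and matches the result with the Shapley coefficient. Both
  arguments use the fact that a function constant on layers is a
  gradient. Using this fact on the other side of the inner product
  removes the auxiliary projections, the symmetry of $P$, and the count.
  Indeed, we never needed to know that $c_k=k!\,(n-1-k)!/n!$.
\end{remark}

\begin{example}
  \label{ex:glove}
  In the glove game on $N=\{1,2,3\}$, the coalitions $\{1,2\}$,
  $\{1,3\}$, and $N$ have value $1$, and the others have value $0$. Here
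  $\theta$ equals $\frac13,\frac16,\frac13$ on the three layers of
  edges. It is the gradient of the function equal to
  $0,\frac13,\frac12,\frac56$ on coalitions of size $0,1,2,3$. The
  function $\dd_1 v$ is $1$ on the edges where player $1$ joins $\{2\}$,
  $\{3\}$, or $\{2,3\}$, and $0$ elsewhere. Without computing $v_1$, we
  find $v_1(N)=\frac16+\frac16+\frac13=\frac23$.
\end{example}

\subsection{Explicit decomposition via random paths}

To evaluate $v_i$ at another coalition, we only have to change the random
path. This gives the formula that \citep[Theorem 3.11]{StTe2019} derives
from the Green's function of the hypercube. The distance between
coalitions $S$ and $T$ is the size of their symmetric difference
$S\sd T$. For $0\leq k<n$, put
\begin{equation*}
  a_k\coloneqq
  \frac{\binom{n}{k+1}+\cdots+\binom{n}{n}}{2^n\, n\binom{n-1}{k}}.
\end{equation*}

\begin{theorem}[\citet{StTe2019}]
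  \label{thm:explicit}
  We have $v_i=u_i-u_i(\emptyset)$, where $u_i$ is defined, for
  $S\subset N\setminus\{i\}$, by
  \begin{equation*}
    u_i\bigl(S\cup\{i\}\bigr)=-u_i(S)
    =\sum_{T\subset N\setminus\{i\}}a_{\lvert S\sd T\rvert}
    \Bigl(v\bigl(T\cup\{i\}\bigr)-v(T)\Bigr).
  \end{equation*}
\end{theorem}

\begin{proof}
  Fix a coalition $C$. Start from a uniformly random coalition $R$, and
  walk to $C$ by changing the membership of the players in $R\sd C$, one
  at a time, in uniformly random order. Let $\theta_C(e)$ be the
  probability of crossing $e$ forward minus that of crossing it
  backward. By telescoping,
  $\langle\theta_C,\dd v_i\rangle=v_i(C)-\bar v_i$, where $\bar v_i$ is
  the mean of $v_i$ over all coalitions.

  There are $n\binom{n-1}{k}$ edges whose endpoints lie at distances $k$
  and $k+1$ from $C$. The walk crosses one of them if
  $\lvert R\sd C\rvert>k$, and none otherwise. They are all equally
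  likely, since the law of $R\sd C$ and its ordering is invariant under
  relabeling the players. Each is therefore crossed with probability
  $a_k$, always toward $C$. Thus $\theta_C$ is the gradient of
  $T\mapsto-\sum_{k<\lvert C\sd T\rvert}a_k$, and so
  \begin{equation*}
    v_i(C)-\bar v_i=\langle\theta_C,\dd v_i\rangle
    =\langle\theta_C,\dd_i v\rangle=u_i(C).
  \end{equation*}
  The last equality holds because the edge $\bigl(T,T\cup\{i\}\bigr)$
  has $k=\bigl\lvert(C\setminus\{i\})\sd T\bigr\rvert$ and points toward
  $C$ exactly when $i\in C$. Subtracting the case $C=\emptyset$ gives
  the result.
\end{proof}

\section{Weighted decompositions and random-order values}

\subsection{A criterion for the edge weights}

Following \citep[Section 4]{StTe2019}, we now let $G=(V,E)$ be a
connected subgraph of the hypercube containing $\emptyset$ and $N$, with
a weight $w(e)>0$ on each edge. Games are functions on $V$ that vanish at
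$\emptyset$. Let $P_w$ be the projection onto $\Rd$ that is orthogonal
for $\langle f,g\rangle_w\coloneqq\langle wf,g\rangle$, and let $v_{i,w}$
be the game with $\dd v_{i,w}=P_w\dd_i v$.

Let $p$ be a probability distribution on orders whose paths lie in $G$.
Replacing the uniform average in \eqref{eqn:shapley} by the $p$-average
defines the \emph{random-order value} $\phi^p_i(v)$ of \citet{Weber1988}.
Let $\theta_p(e)$ be the probability that the path uses the edge $e$.

\begin{theorem}
  \label{thm:weighted}
  The identity $v_{i,w}(N)=\phi^p_i(v)$ holds for all games $v$ and
  players $i$ if and only if $\theta_p/w$ is a gradient on $G$.
\end{theorem}

\begin{proof}
  Put $g=\theta_p/w$. Summing along paths as before, we have
  $\phi^p_i(v)=\langle\theta_p,\dd_i v\rangle$ and
  $v_{i,w}(N)=\langle\theta_p,\dd v_{i,w}\rangle$. Since $P_w$ is
  self-adjoint for the weighted inner product,
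  \begin{equation*}
    \phi^p_i(v)-v_{i,w}(N)
    =\langle g,\dd_i v-P_w\dd_i v\rangle_w
    =\langle g-P_w g,\dd_i v\rangle_w .
  \end{equation*}
  The functions $\dd_i v$ span $\ell^2(E)$, because the indicator of an
  edge $\bigl(S,S\cup\{i\}\bigr)$ is $\dd_i$ of the indicator of
  $S\cup\{i\}$. Hence the difference vanishes for all $v$ and $i$
  exactly when $g=P_w g$.
\end{proof}

For instance, suppose that $G$ is the whole hypercube, $p$ is uniform,
and $w$ is invariant under permutations. Then $\theta_p/w$ is constant on
layers, so it is a gradient, and we recover
\citep[Corollary 4.2]{StTe2019}: such weights give the Shapley value.

\subsection{Weighted players and restricted cooperation}

The criterion can be met for any distribution on orders.

\begin{corollary}
  \label{cor:randomOrder}
  Given $p$, let $G$ be the union of the paths of positive probability,
  and let $w=\theta_p$. Then $v_{i,w}(N)=\phi^p_i(v)$ for all $v$ and
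  $i$.
\end{corollary}

\begin{proof}
  The function $\theta_p/w\equiv1$ is the gradient of
  $S\mapsto\lvert S\rvert$.
\end{proof}

\begin{remark}
  \citet{KaSa1987} showed that the weighted Shapley value of any weight
  system equals $\phi^p$ for a suitable $p$, so
  Corollary~\ref{cor:randomOrder} supplies the edge weights asked for in
  \citep[Remark 4.6]{StTe2019}. For positive player weights $\lambda_j$,
  one may let the players arrive at independent times in $[0,1]$ with
  distribution functions $t^{\lambda_j}$ (\citet{Owen1972}). Then $G$ is
  the whole hypercube, and
  \begin{equation*}
    w\bigl(S,S\cup\{i\}\bigr)=\int_0^1\lambda_i t^{\lambda_i-1}
    \prod_{j\in S}t^{\lambda_j}
    \prod_{j\notin S\cup\{i\}}\bigl(1-t^{\lambda_j}\bigr)\,dt .
  \end{equation*}
  Similarly, the value of \citet{FaKe1992} averages over the orders
  allowed by a set of precedence constraints. It is obtained by
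  weighting each edge by the number of allowed orders that use it.
\end{remark}

\begin{example}
  Let $N=\{1,2,3\}$, delete the vertex $\{2\}$ from the cube, and let
  $p$ be uniform on the four remaining orders. Weight each edge by the
  product of the degrees of its endpoints. It is observed in
  \citep[Example 4.10]{StTe2019} that $v_{i,w}(N)=\phi^p_i(v)$ for the
  glove game. Checking the nine edges shows that $72\,\theta_p/w=\dd h$,
  where
  \begin{equation*}
    \begin{array}{c|ccccccc}
      S & \emptyset & \{1\} & \{3\} & \{1,2\} & \{1,3\} & \{2,3\} & N\\
      \hline
      h(S) & 0 & 6 & 6 & 9 & 8 & 9 & 12
    \end{array}
  \end{equation*}
  By Theorem~\ref{thm:weighted}, the agreement therefore holds for every
  game on this graph.
\end{example}

\section{Conclusion}

We have shown that the Hodge decomposition of a game gives the Shapley
value because the edge probabilities of a random order form a gradient,
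and are therefore orthogonal to the least-squares residual. Changing the
random path gives the component games at all coalitions, and changing the
inner product gives all random-order values.

\end{document}
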